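\documentclass[letterpaper,12pt]{article}
\usepackage[textwidth=6in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{plain}[theorem]{}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}^{\otimes}}
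\newcommand{\one}{\mathbf{1}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Vc}{\mathsf{Vec}}
\newcommand{\sVc}{\mathsf{sVec}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Quotients of Pretannakian Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Milne's theorem on quotients of tannakian categories to all
pretannakian categories over all fields. More generally, we show that a
pretannakian category has a normal quotient along every tensor functor on a
given subcategory if and only if the map of fundamental groups is faithfully
flat. We prove that this is so whenever the subcategory is well-fibred, which in
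characteristic zero means of moderate growth. No condition is imposed on the
ambient category.
\end{abstract}

\section*{Introduction}

Let $\sS$ be a tensor subcategory of a pretannakian category $\sT$ over a field
$k$. Can one make the objects of $\sS$ trivial, and no others? To be precise, is
there a tensor functor $q\colon\sT\to\sQ$ to a pretannakian category such that
\begin{enumerate}
\item $qX$ is a direct sum of copies of $\one$ if and only if $X$ lies in $\sS$;
\item each object of $\sQ$ is a subquotient of some $qX$?
\end{enumerate}
For tannakian $\sT$, Milne (2007, 2.3--2.5) proved that $q$ exists exactly when
$\sS$ is neutral, and that the normal quotients correspond to the $k$-valued
fibre functors on $\sS$. His construction uses the gerbe of fibre functors on
$\sT$. Following a question of Deligne, Hai (2008) studied pretannakian $\sT$.
He constructed the quotient when $\sS$ is finite \'etale, and left the general
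existence problem open.

We show that Milne's theorem holds for every pretannakian $\sT$
(Corollary \ref{milne}). This is a special case of a relative statement, in
which the fibre functor is replaced by an arbitrary tensor functor
$F\colon\sS\to\sU$ and the trivial objects by the objects of $\sU$. Normal
quotients along $F$ are defined in \S2. Our main results, Theorems
\ref{criterion} and \ref{main}, are as follows.

\begin{quote}
\itshape The category $\sT$ has a normal quotient along every tensor functor
$F\colon\sS\to\sU$ if and only if $\pi(\sT)\to\pi(\sS)$ is faithfully flat. The
quotient is then unique, and is the pushout $\sT\boxtimes_{\sS}\sU$ among
pretannakian categories. These conditions hold for every $\sT$ if $\sS$ is
well-fibred.
\end{quote}

In characteristic zero, $\sS$ is well-fibred if and only if it has moderate
growth over $\bar k$. In characteristic $p$, the well-fibred categories include
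those that are tannakian, those that are finite, those that are Frobenius exact
of moderate growth, and all those that map to the Verlinde category
$\Ver_{p^\infty}$ (see \ref{wf}). Thus the group of $\sS$ may be nonreduced, a
supergroup, or a group in a Verlinde category, while $\sT$ and $\sU$ may grow
arbitrarily fast. We do not prove the theorem for every $\sS$ of moderate growth
in characteristic $p$; this would follow from Conjecture 1.4 of Benson, Etingof,
and Ostrik (2023). For other $\sS$ we have the criterion, which is satisfied, for
example, when $\sT$ is semisimple.

The candidate for the quotient is a category of modules, as in Brugui\`eres
2000, M\"uger 2000, and Hai 2008. The difficulty is to show that it is rigid and
that its objects have finite length. For groups of positive dimension these
properties have been assumed, or checked in examples (see Negron 2021). The
closest general results are those of Coulembier (2023) on faithful flatness and
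of Coulembier and Sherman (2026) on simple algebras, in which the whole ambient
category is well-fibred. Corollaries \ref{algebras} and \ref{hopf} require this
only of a subcategory.

Three classical ideas enter the proofs. Lemma \ref{regular} adapts descent along
pure ring homomorphisms (Olivier 1970). Proposition \ref{length} reverses
Gabber's argument for the existence of a generator (Deligne 1990, 2.14). The use
of generic translates in Proposition \ref{pure} is in the spirit of Kleiman
transversality in its homological form (Miller and Speyer 2008).

\paragraph{Notation:}
The field $k$ is arbitrary. A \emph{pretannakian category} is an essentially
small $k$-linear abelian rigid symmetric monoidal category with $\End(\one)=k$
whose objects have finite length; its $\Hom$ spaces are finite-dimensional. A
\emph{tensor functor} is an exact $k$-linear symmetric monoidal functor. It is
automatically faithful, and exactness follows from right exactness by duality.
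We extend tensor functors to ind-objects without comment. A \emph{tensor
subcategory} is a strictly full subcategory containing $\one$ and stable under
subquotients, sums, tensor products, and duals. For $V$ in $\Ind\sT$, the largest
subobject of $V$ lying in $\Ind\sS$ is denoted $V^{\sS}$. Algebras are
commutative. Algebras, modules, and affine schemes ``in $\sT$'' are formed in
$\Ind\sT$.

\section{Preliminaries}

\subsection{Flatness}

\begin{plain}\label{ambient}
Let $\cC$ be a $k$-linear Grothendieck category with a symmetric tensor product
preserving colimits in each variable. Assume that $\one$ is compact (finitely
presented) and that the dualizable objects generate $\cC$. The category $\Mod(A)$
of modules over an algebra in $\sT$ is an example. Dualizable objects are compact
and flat, compact objects are cokernels of morphisms between dualizable objects,
and every object is a filtered colimit of compact objects.

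We call $\cC$ (or $A$) \emph{absolutely flat} if all objects are flat. In this
case the compact objects form a rigid abelian category. Indeed, let
$M=\Coker(V\to W)$ with $V,W$ dualizable. For flat $N$, both
$\uHom(M,\one)\otimes N$ and $\uHom(M,N)$ are the kernel of
$W^\vee\otimes N\to V^\vee\otimes N$. Taking $N=M$ shows that $M$ is dualizable.
The kernel of a morphism of dualizable objects is then the dual of the cokernel
of its transpose.

A morphism is \emph{pure} if its tensor product with every object is a
monomorphism. A homomorphism $A\to A'$ of algebras is pure if it is so in
$\Mod(A)$.
\end{plain}

A morphism $\varphi\colon V\to W$ of dualizable objects defines morphisms
\[
s_\varphi\colon\one\to V^\vee\otimes W,\qquad
\Theta_\varphi=\varphi^\vee\otimes\varphi\colon W^\vee\otimes V\to V^\vee\otimes W.
\]
The second is the internal form of $\psi\mapsto\varphi\psi\varphi$. We say that
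$\varphi$ is \emph{regular} if $s_\varphi$ factors through the image of
$\Theta_\varphi$.

\begin{lemma}\label{regular}
\begin{enumerate}
\item Every morphism in a pretannakian category is regular.
\item The cokernel of a regular morphism in $\cC$ is flat.
\item If there is a colimit-preserving symmetric monoidal functor
$t\colon\cC\to\Ind\sT$ that is faithful on compact objects, then $\cC$ is
absolutely flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\varphi=ip$ with $p\colon V\to I$ epic and $i\colon I\to W$ monic.
Then $\Theta_\varphi=(p^\vee\otimes i)\circ(i^\vee\otimes p)$, the morphism
$i^\vee\otimes p$ is epic, and $s_\varphi=(p^\vee\otimes i)\circ s_{\id_I}$.

(b) Let $N'\subset N$, and let $D\subset V\otimes N$ be the inverse image of
$W\otimes N'$ under $\varphi\otimes N$. We have to show that the image of $D$ in
$W\otimes N$ is contained in $\im(\varphi\otimes N')$. Evaluation of $V^\vee$ on
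$V$ defines
\[
e\colon(V^\vee\otimes W)\otimes D\longrightarrow W\otimes N\longrightarrow
(W\otimes N)/\im(\varphi\otimes N').
\]
By the definition of $D$, the composite $e\circ(\Theta_\varphi\otimes D)$ factors
through
\[
W^\vee\otimes V\otimes W\otimes N'\longrightarrow V\otimes N'
\xrightarrow{\ \varphi\otimes N'\ }W\otimes N',
\]
and so is zero. Hence $e$ factors through $\Coker(\Theta_\varphi)\otimes D$. As
$\varphi$ is regular, $e\circ(s_\varphi\otimes D)=0$, which is the required
inclusion.

(c) By (a), $t$ kills the morphism $\one\to\Coker(\Theta_\varphi)$ induced by
$s_\varphi$. Therefore every $\varphi$ is regular, and (b) shows that the compact
objects, hence all objects, are flat.
\end{proof}

\subsection{Products}

\begin{plain}\label{products}
As a $k$-linear category, a pretannakian category $\sU$ is the category of
finite-dimensional comodules over a coalgebra $C$ (Takeuchi 1977). The
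ind-completion of the Deligne product $\sT\boxtimes\sU$ is the category of
$C$-comodules in $\Ind\sT$. It is the coproduct of $\Ind\sT$ and $\Ind\sU$ for
colimit-preserving $k$-linear symmetric monoidal functors. Every object of
$\sT\boxtimes\sU$ is a quotient of some $X\boxtimes Y$ and a subobject of
another, as one sees from free and cofree comodules over finite-dimensional
subcoalgebras. For a field $K\supset k$, we let $\sT_K$ denote the category of
compact $K$-modules in $\Ind\sT$. The categories $\sT\boxtimes\sU$ and $\sT_K$
are again categories of finite-dimensional comodules, and so their objects have
finite length.
\end{plain}

For perfect $k$, the first part of the next statement is in Deligne 1990, 5.17.
We give a proof because $k$ is arbitrary here.

\begin{lemma}\label{deligne}
The categories $\sT\boxtimes\sU$ and $\sT_K$ are pretannakian, over $k$ and $K$
respectively.
\end{lemma}

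\begin{proof}
Let $m_{\sT}\colon\sT\boxtimes\sT\to\sT$ be the right exact monoidal functor
$X\boxtimes Y\mapsto X\otimes Y$. It is faithful on the objects $X\boxtimes Y$,
because $\Hom(\one,X)\otimes\Hom(\one,Y)\to\Hom(\one,X\otimes Y)$ is injective.
Every object is both a quotient and a subobject of objects of this form, and so
$m_{\sT}$ is faithful. By Lemma \ref{regular}(c), $\sT\boxtimes\sT$ is rigid, and
hence $m_{\sT}$ is exact.

It follows that $m_{\sT}$ induces exact functors on comodules and on $K$-modules.
The tensor product of $\sT\boxtimes\sU$ is the exterior product followed by
$m_{\sT}\boxtimes m_{\sU}$, and that of $\sT_K$ is the exterior product over $K$
followed by $(m_{\sT})_K$. Both are therefore exact, and (\ref{ambient}) applies.
\end{proof}

\begin{plain}\label{under}
Forgetting the coaction of $C$ gives an exact faithful functor
$\Ind(\sT\boxtimes\sU)\to\Ind\sT$ that commutes with tensoring by objects of
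$\sT$. An object lies in $\Ind(\sS\boxtimes\sU)$ if and only if its underlying
object lies in $\Ind\sS$. The largest such subobject of $V$ has underlying object
$V^{\sS}$, and we denote it by the same symbol. By duality,
$(Z\otimes V)^{\sS}=Z\otimes V^{\sS}$ for $Z$ in $\Ind(\sS\boxtimes\sU)$.
\end{plain}

\subsection{Fundamental groups}

\begin{plain}\label{torsor}
Our reference is Deligne 1990, \S8. A tensor functor $F\colon\sS\to\sU$ defines
$m_F\colon\sS\boxtimes\sU\to\sU$, $Z\boxtimes Y\mapsto FZ\otimes Y$. Let $m_{F*}$
be its right adjoint on ind-objects, and let $A_F$ be the algebra $m_{F*}\one$.
The projection formula gives $m_{F*}Y\simeq A_F\otimes(\one\boxtimes Y)$. Thus
$m_{F*}$ is exact and faithful and preserves colimits, and so it identifies
$\Ind\sU$ with the monoidal category of $A_F$-modules in $\sS\boxtimes\sU$. In
particular $A_F$ is \emph{simple}, i.e., its only ideals are $0$ and $A_F$. It
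remains simple in $\sT\boxtimes\sU$, since it acquires no new subobjects there.

Let $e$ be a colimit-preserving $k$-linear symmetric monoidal functor on
$\Ind(\sS\boxtimes\sU)$. Algebra homomorphisms $e(A_F)\to\one$ correspond to
factorizations of $e$ through $m_F$, that is, to isomorphisms of monoidal
functors $e(Z\boxtimes\one)\simeq e(\one\boxtimes FZ)$. Hence $\Spec A_F$ is a
torsor under the fundamental group $\pi(\sS)=\uAut(\id_{\sS})$, placed in the
first factor, and under $\uAut(F)$, placed in the second.
\end{plain}

\begin{plain}\label{RB}
For $\sS\subset\sT$, put $R=A_{\id_{\sS}}$ and $B=A_{\id_{\sT}}$, both regarded
as algebras in $\sT\boxtimes\sT$. By its universal property, $R$ is also the
algebra attached to the inclusion $\sS\to\sT$. On composing right adjoints, we
find that $R=B^{\sS}\subset B$. The functor $m_{\sT}$ carries $R\to B$ to
$\cO(\pi(\sS))\to\cO(\pi(\sT))$.
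\end{plain}

\begin{proposition}\label{ff}
The following conditions are equivalent:
\begin{enumerate}
\item $R\to B$ is pure;
\item $R$ is absolutely flat in $\sT\boxtimes\sT$;
\item $\pi(\sT)\to\pi(\sS)$ is faithfully flat.
\end{enumerate}
They imply that $\pi(\sT)\to\pi(\sS)$ stays faithfully flat under every tensor
functor on $\sT$. They hold for $\sS\subset\sT$ if and only if they hold for
$\sS_K\subset\sT_K$.
\end{proposition}

\begin{proof}
If (a) holds, then $-\otimes_RB\colon\Mod(R)\to\Mod(B)\simeq\Ind\sT$ is faithful,
and Lemma \ref{regular}(c) gives (b). If (b) holds, then $B$ and $B/R$ are
filtered colimits of dualizable $R$-modules. Their images under any tensor
functor are therefore flat. This gives (c) and the assertion about tensor
functors. Faithfully flat homomorphisms are pure and $m_{\sT}$ is exact and
faithful, so (c) implies (a). Finally, (a) can be tested after the exact faithful
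functor $-\otimes_kK$, and it passes to $K$ because
$N\otimes_{R_K}B_K=N\otimes_RB$.
\end{proof}

When these conditions hold, we say that $\sT$ is \emph{faithfully flat over}
$\sS$.

\begin{example}\label{semisimple}
A semisimple $\sT$ is faithfully flat over every $\sS$. Indeed, each ind-object
is functorially a sum $V^{\sS}\oplus V'$ in which $V'$ has no constituent in
$\sS$. Hence $B=R\oplus B'$, and $B'$ is an $R$-submodule because
$(R\otimes B')^{\sS}=0$.
\end{example}

\section{Quotients}

Fix a tensor subcategory $\sS\subset\sT$ and a tensor functor
$F\colon\sS\to\sU$. A \emph{normal quotient of $\sT$ along $F$} consists of a
pretannakian category $\sQ$ containing $\sU$ as a tensor subcategory, a tensor
functor $q\colon\sT\to\sQ$, and an isomorphism $q|\sS\simeq F$, such that
\begin{itemize}
\item[(N1)] for $X$ in $\sT$, the largest subobject of $qX$ lying in $\sU$ is
$q(X^{\sS})$;
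\item[(N2)] every object of $\sQ$ is a quotient of some $qX\otimes Y$ with $Y$ in
$\sU$.
\end{itemize}
By (N1), $qX$ lies in $\sU$ if and only if $X$ lies in $\sS$. For $\sU=\Vc_k$
this is the definition of Hai (2008), who shows that it agrees with Milne's when
$\sT$ is tannakian.

\begin{example}
Let $G\to G''$ be a faithfully flat homomorphism of affine group schemes over
$k$, and let $G'\to G''$ be any homomorphism. The normal quotient of $\Rep(G)$
along $\Rep(G'')\to\Rep(G')$ is $\Rep(G\times_{G''}G')$. Normality cannot be
omitted from a classification: restriction from $\mathrm{SL}_2$ to a Borel
subgroup satisfies conditions (a) and (b) of the introduction with $\sS=\Vc_k$,
and so does the identity functor.
\end{example}

\begin{plain}\label{universal}
Regard $A=A_F$ as an algebra in $\sT\boxtimes\sU$, let $\sQ_F$ be the category of
compact $A$-modules, and put
\[
qX=A\otimes(X\boxtimes\one),\qquad jY=A\otimes(\one\boxtimes Y).
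\]
We call a finite sum of modules $qX\otimes jY$ \emph{free}. By (\ref{torsor}),
$q|\sS\simeq jF$. Moreover, colimit-preserving $k$-linear symmetric monoidal
functors on $\Mod(A)$ are the same as triples $(a,b,\iota)$, where $a$ and $b$
are such functors on $\Ind\sT$ and $\Ind\sU$ and $\iota$ is an isomorphism
$a|\sS\simeq bF$.

The functor $j$ identifies $\Ind\sU$ with the modules that lie in
$\Ind(\sS\boxtimes\sU)$, and this subcategory is stable under subquotients. Since
$(qX)^{\sS}=q(X^{\sS})$ by (\ref{under}), condition (N1) holds in $\sQ_F$.
Condition (N2) holds by (\ref{products}). Thus, if $A$ is absolutely flat, then
$\sQ_F$ is a rigid abelian category with all the properties of a normal quotient,
except possibly that of finite length.
\end{plain}

\begin{proposition}\label{unique}
Let $q'\colon\sT\to\sQ$ be a normal quotient along $F$. Then $A_F$ is absolutely
flat in $\sT\boxtimes\sU$, and the canonical functor $t\colon\sQ_F\to\sQ$ is an
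equivalence.
\end{proposition}

\begin{proof}
By (N1), both $\Hom(jY,qX)$ and $\Hom(Y,q'X)$ equal $\Hom_{\sU}(Y,F(X^{\sS}))$.
By duality, $t$ is fully faithful on free modules.

Let $\varphi$ be a morphism of free modules. As $t\varphi$ is regular, there is
an epimorphism $E\to\one$ in $\sQ$ whose composite with $s_{t\varphi}$ lifts
through $\Theta_{t\varphi}$. By (N2) we may take $E=tE_0$ with $E_0$ free. Full
faithfulness gives a nonzero morphism $E_0\to A$ whose composite with $s_\varphi$
lifts through $\Theta_\varphi$. This morphism is epic because $A$ is simple, and
so $\varphi$ is regular. Lemma \ref{regular}(b) now shows that $A$ is absolutely
flat.

It follows that $t$ is exact. Every object of $\sQ_F$ is a cokernel of a morphism
of free modules and, by duality, a kernel of another. Hence $t$ is fully
faithful, and it is essentially surjective by (N2).
\end{proof}

\begin{proposition}\label{rigid}
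If $\sT$ is faithfully flat over $\sS$, then $A_F$ is absolutely flat in
$\sT\boxtimes\sU$.
\end{proposition}

\begin{proof}
Work in $\sT\boxtimes\sU$, and put $P=\Spec A$, $H=\pi(\sT)$, and $G=\pi(\sS)$.
The group $H$ acts, through the first factor, on every ind-object, compatibly
with morphisms and tensor products. Its action on $P$ is that obtained from
$H\to G$ and the $G$-torsor structure. Let $a,p\colon H\times P\to P$ be the
action and the projection. Every $A$-module $M$ is $H$-equivariant, so that
$a^*M\simeq p^*M$ functorially in $M$.

The morphism $(a,p)\colon H\times P\to P\times P\simeq G\times P$ is a base change
of $H\to G$, and so it is flat by Proposition \ref{ff}. For $A$-modules $M$ and
$N$, the object $M\otimes N$ is an $A\otimes A$-module, and
\[
(a,p)^*(M\otimes N)\simeq a^*M\otimes_{\cO(H\times P)}p^*N\simeq p^*(M\otimes_AN).
\]
The first term is exact in $M$, and $p^*$ is exact and faithful. Hence $N$ is
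flat.
\end{proof}

\subsection{The length of the objects of the quotient}

A rigid abelian category with finite-dimensional $\Hom$ spaces can have objects
of infinite length (Coulembier and Sherman 2026, Appendix A), and so a further
argument is needed. We first treat the inclusion $\sS\to\sT$, where finite length
is automatic, and extract from it a generator that serves for every $F$.

\begin{lemma}\label{generator}
Assume that $\sT$ is faithfully flat over $\sS$. For each $X$ in $\sT$ there is
an $X'$ in $\sT$ with the following property: for every $Z$ in $\Ind\sS$ and
every subobject $M$ of $X\otimes Z$, the evaluation morphism
\[
X'\otimes(X'^\vee\otimes M)^{\sS}\longrightarrow M
\]
is epic.
\end{lemma}

\begin{proof}
Let $\sT_2$ be the rigid abelian category $\sQ_F$ for $F$ the inclusion
$\sS\to\sT$. Write $V\mapsto V_1$ and $V\mapsto V_2$ for its two functors $q$ and
$j$ from $\sT$. The triple $(\id,\id,\id)$ defines an exact faithful monoidal
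functor $m\colon\sT_2\to\sT$. In particular, the objects of $\sT_2$ have finite
length.

Consider the subobjects $E\subset X_1\otimes X_2^\vee$ such that the coevaluation
$\one\to X\otimes X^\vee$ factors through $mE$. They are stable under finite
intersections, so there is a smallest one, $E$. By (N2) there is an epimorphism
$X'_1\otimes Y'_2\to E$. We show that this $X'$ has the required property.

By passing to a filtered union, we may suppose that $Z$ lies in $\sS$. Evaluation
and the isomorphism $Z_2\simeq Z_1$ give
\[
\alpha\colon X_1\otimes X_2^\vee\otimes M_2\longrightarrow X_1\otimes Z_2\simeq
(X\otimes Z)_1.
\]
The composite of $m\alpha$ with the coevaluation of $X$ is the inclusion of $M$
in $X\otimes Z$. Consequently the morphism
\[
\beta\colon X_1\otimes X_2^\vee\longrightarrow((X\otimes Z)/M)_1\otimes M_2^\vee
\]
deduced from $\alpha$ is such that $m\beta$ kills the coevaluation. By minimality
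$E\subset\operatorname{Ker}\beta$, which says that $\alpha$ maps $E\otimes M_2$
into $M_1$. It maps it onto $M_1$, because this is so after applying $m$.

We obtain an epimorphism $X'_1\otimes(Y'\otimes M)_2\to M_1$. By (N1), its
transpose $(Y'\otimes M)_2\to(X'^\vee\otimes M)_1$ factors through
$((X'^\vee\otimes M)^{\sS})_1$. Therefore the evaluation morphism in the
statement becomes epic in $\sT_2$, and on applying $m$ we see that it is epic.
\end{proof}

\begin{proposition}\label{length}
If $\sT$ is faithfully flat over $\sS$, then the objects of $\sQ_F$ have finite
length. More precisely, for $X$ and $X'$ as in the lemma and $Y$ in $\sU$,
\[
\operatorname{length}_{\sQ_F}(qX\otimes jY)\le
\operatorname{length}_{\sU}\bigl(F((X'^\vee\otimes X)^{\sS})\otimes Y\bigr).
\]
\end{proposition}

\begin{proof}
For a submodule $M$ of $qX\otimes jY$, put $M^\flat=(X'^\vee\otimes M)^{\sS}$.
This is an $A$-submodule of
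\[
(X'^\vee\otimes qX\otimes jY)^{\sS}
=A\otimes\bigl((X'^\vee\otimes X)^{\sS}\boxtimes Y\bigr)
\simeq j\bigl(F((X'^\vee\otimes X)^{\sS})\otimes Y\bigr),
\]
and so it corresponds to a subobject in $\sU$. The object of $\Ind\sT$ underlying
$qX\otimes jY$ has the form $X\otimes Z$ with $Z$ in $\Ind\sS$. By the lemma and
(\ref{under}), $M$ is the image of $X'\otimes M^\flat$. Hence the
order-preserving map $M\mapsto M^\flat$ is injective. This proves the inequality,
and the first assertion follows from (N2).
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{criterion}
For a tensor subcategory $\sS$ of a pretannakian category $\sT$, the following
conditions are equivalent:
\begin{enumerate}
\item $\pi(\sT)\to\pi(\sS)$ is faithfully flat;
\item $\sT$ has a normal quotient along every tensor functor $F\colon\sS\to\sU$;
\item $\sT$ has a normal quotient along the inclusion $\sS\to\sT$.
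\end{enumerate}
When they hold, the normal quotient $\sQ$ along $F$ is unique up to a canonical
equivalence, it is the pushout of $\sT\leftarrow\sS\to\sU$ among pretannakian
categories, and
\[
\pi(\sQ)\simeq q\pi(\sT)\times_{q\pi(\sS)}\pi(\sU).
\]
\end{theorem}

\begin{proof}
That (a) implies (b) follows from (\ref{universal}) and Propositions \ref{rigid}
and \ref{length}. Clearly (b) implies (c). If (c) holds, then $R$ is absolutely
flat by Proposition \ref{unique} and (\ref{RB}), and this gives (a) by
Proposition \ref{ff}.

Uniqueness is part of Proposition \ref{unique}, and the pushout property is
contained in (\ref{universal}). For an algebra $D$ in $\sQ$, the group
$\pi(\sQ)(D)$ consists of the monoidal automorphisms of
$-\otimes D\colon\Ind\sQ\to\Mod(D)$. By (\ref{universal}), these are the pairs of
automorphisms on $\sT$ and on $\sU$ that agree on $\sS$.
\end{proof}

\section{Well-fibred subcategories}

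\begin{plain}\label{wf}
A pretannakian category is \emph{geometrically reductive} if each epimorphism
$X\to\one$ splits after applying some $\Sym^n$, $n\ge1$. It is \emph{maximally
nilpotent} if $\Sym L$ has finite length for each simple $L\not\approx\one$, and
each nonsplit monomorphism $\one\to X$ is killed by some $\Sym^n$.

We say that $\sS$ is \emph{well-fibred} if every finitely generated tensor
subcategory of $\sS_{\bar k}$ has a tensor functor to a category $\sV$ over
$\bar k$, where $\sV=\sVc$ in characteristic zero, and $\sV$ is geometrically
reductive and maximally nilpotent in characteristic $p$. The term is that of
Coulembier and Sherman (2026), who ask for a functor on the whole category.

Tannakian categories are well-fibred (Deligne 1990, 6.20). In characteristic
zero, $\sS$ is well-fibred if and only if $\sS_{\bar k}$ has moderate growth,
i.e., the length of $X^{\otimes n}$ grows at most exponentially for each $X$
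(Deligne 2002). In characteristic $p$, the category $\Ver_{p^\infty}$ is
geometrically reductive (Coulembier 2026) and maximally nilpotent (Coulembier,
Flake, Newton, and Ostrik 2026). A category over $\bar k$ maps to it if it is
Frobenius exact of moderate growth (Coulembier, Etingof, and Ostrik 2023) or
finite (Coulembier and Flake 2026).
\end{plain}

\subsection{Groups of finite type}

We call a homomorphism $\Lambda\to\Lambda'$ of algebras \emph{Frobenius} if
$\Lambda'$ is a dualizable $\Lambda$-module and its dual $\Lambda'^\vee$ is a
dualizable $\Lambda'$-module. This property is preserved by tensor functors, base
change, composition, and tensor products. Since dualizable means compact and
flat, it can be checked after a faithfully flat base change.

\begin{lemma}\label{frobenius}
Let $k$ be algebraically closed, let $\sV$ be as in (\ref{wf}), and let $\Gamma$
be an affine group scheme in $\sV$ with $\cO(\Gamma)$ finitely generated. Then
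there is a Frobenius homomorphism $k[y_1,\dots,y_d]\to\cO(\Gamma)$ for some $d$.
\end{lemma}

\begin{proof}
The coordinate ring of an ordinary affine algebraic group is Gorenstein and
equidimensional. It is therefore finite and flat over a Noether normalization,
with invertible dual. So it suffices to show that $\cO(\Gamma)$ is Frobenius over
such a ring.

In characteristic zero, $\cO(\Gamma)$ is the tensor product of the coordinate
ring of the even subgroup with the exterior algebra on a finite-dimensional odd
space (Masuoka 2005, Theorem 4.5), and the assertion follows.

In characteristic $p$, a sufficiently high Frobenius twist of $\cO(\Gamma)$ is a
Hopf subalgebra $\cO(\Gamma')$ with $\Gamma'$ an ordinary algebraic group, and
the kernel $N$ of $\Gamma\to\Gamma'$ has $\cO(N)$ of finite length (Coulembier
and Sherman 2025, Proposition 4.19). Inclusions of Hopf algebras in $\sV$ are
faithfully flat (Coulembier 2023, \S7). After base change along itself,
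$\Gamma\to\Gamma'$ becomes the projection $\Gamma\times N\to\Gamma$. Finally,
$\cO(N)^\vee$ is a Hopf module, hence of the form $\cO(N)\otimes L$ with $L$ in
$\sV$, and so $\one\to\cO(N)$ is Frobenius.
\end{proof}

\subsection{Torsors}

In this subsection $\sC$ is any pretannakian category, $\Gamma$ is an affine
group scheme in $\sC$ with a Frobenius homomorphism
$k[y]=k[y_1,\dots,y_d]\to\cO(\Gamma)$, and $P=\Spec A$ is a $\Gamma$-torsor in
$\sC$. Thus $A\ne0$ and $P\times\Gamma\simeq P\times P$.

Over any algebra $\Lambda$ in $\sC$ there are enough flat modules, namely the
$\Lambda\otimes V$, and so $\Tor$ and flat dimension have their usual properties.
We say that $\Lambda$ \emph{satisfies} $(E_d)$ if every $\Lambda$-module embeds
in a module of flat dimension at most $d$.

\begin{lemma}\label{Ed}
\begin{enumerate}
\item If $\Lambda$ satisfies $(E_d)$, then every $\Lambda$-module of finite flat
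dimension has flat dimension at most $d$.
\item Let $\Lambda\to\Lambda'$ be Frobenius and let $N$ be a $\Lambda'$-module.
If $N$ embeds in a module of flat dimension at most $d$ over $\Lambda$, then it
does so over $\Lambda'$.
\item The algebra $A$ satisfies $(E_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $N$ has flat dimension $f<\infty$, then $\Tor_f(-,N)$ is nonzero and
preserves monomorphisms. If $f>d$, it vanishes on modules of flat dimension at
most $d$, hence on all modules, which is a contradiction.

(b) A $\Lambda$-linear embedding $N\subset N_1$ gives a $\Lambda'$-linear
embedding of $N$ in
$\uHom_\Lambda(\Lambda',N_1)=\Lambda'^\vee\otimes_\Lambda N_1$. The functor
$\Lambda'^\vee\otimes_\Lambda-$ is exact, and it takes flat $\Lambda$-modules to
flat $\Lambda'$-modules.

(c) As an algebra over its second factor, $A\otimes A\simeq A\otimes\cO(\Gamma)$.
It is therefore Frobenius over $A[y]=A\otimes k[y]$. Let $M$ be an $A$-module.
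The $A\otimes A$-module $N=M\otimes A$ is flat over the second factor $A$. The
Koszul resolution of the diagonal of $k[y]$ gives a resolution of $N$ of length
$d$ by sums of copies of the flat $A[y]$-module $N\otimes_AA[y]$. By (b), $N$
embeds in an $A\otimes A$-module of flat dimension at most $d$. Its flat
dimension over the first factor $A$ is also at most $d$, and $M\subset M\otimes A$
as modules over that factor.
\end{proof}

The bound $d$ does not grow when $P$ is replaced by the generic fibre of
$P^n\to\mathbb{A}^{d(n-1)}$, whereas homological degrees are multiplied by $n$.
This is the basis of the next proof.

\begin{proposition}\label{pure}
Assume that $A$ is simple. Then every $A$-module of finite flat dimension is
flat, and every monomorphism of $A$-modules $A\to M$ is pure.
\end{proposition}

\begin{proof}
Suppose that $N$ has flat dimension $f$ with $0<f<\infty$. Choose a module $M$
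with $E=\Tor_f^A(M,N)\neq0$, and an integer $n$ with $nf>d$. Let
$Z=k[y]^{\otimes(n-1)}$, and let $K$ be its field of fractions. The isomorphism
\[
A^{\otimes n}\simeq A\otimes\cO(\Gamma)^{\otimes(n-1)}
\]
makes $A^{\otimes n}$ a $Z$-algebra. Put $\Lambda=A^{\otimes n}\otimes_ZK$. It is
nonzero, because $\cO(\Gamma)^{\otimes(n-1)}$ is nonzero and flat over $Z$, and
it is Frobenius over $A\otimes K$.

Lemma \ref{Ed}(c), applied to the torsor $P_K$ in the pretannakian category
$\sC_K$, shows that $A\otimes K$ satisfies $(E_d)$. By Lemma \ref{Ed}(b), so does
$\Lambda$. Take the $n$th tensor power in $\Ind\sC$ of a flat resolution of $N$
of length $f$, and localize it. We obtain a flat resolution of length $nf$ of the
$\Lambda$-module $N^{\otimes n}\otimes_ZK$. By Lemma \ref{Ed}(a), this module has
flat dimension at most $d<nf$. The K\"unneth formula now gives
\[
E^{\otimes n}\otimes_ZK\simeq
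\Tor^{\Lambda}_{nf}(M^{\otimes n}\otimes_ZK,\ N^{\otimes n}\otimes_ZK)=0.
\]

On the other hand, choose a nonzero subobject $X\subset E$ lying in $\sC$. The
corresponding morphism $\one\to X^\vee\otimes E$ extends to a nonzero $A$-linear
morphism $A\to X^\vee\otimes E$, which is monic because $A$ is simple. Taking
tensor powers and localizing, we embed $\Lambda$ in
$(X^\vee)^{\otimes n}\otimes(E^{\otimes n}\otimes_ZK)=0$. This contradiction
proves the first assertion.

Now let $A\subset M$. By Lemma \ref{Ed}(c), $M$ embeds in a module $M'$ of finite
flat dimension. Then $M'/A$ also has finite flat dimension, and so it is flat.
Hence $A\to M'$ is pure, and therefore so is $A\to M$.
\end{proof}

\subsection{Existence of quotients}

\begin{theorem}\label{main}
Let $\sT$ be a pretannakian category over a field $k$, and let $\sS$ be a
well-fibred tensor subcategory. Then $\pi(\sT)\to\pi(\sS)$ is faithfully flat.
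Consequently, for every tensor functor $F\colon\sS\to\sU$, the pushout
$\sT\boxtimes_{\sS}\sU$ exists among pretannakian categories, and it is the
unique normal quotient of $\sT$ along $F$.
\end{theorem}

\begin{proof}
By Proposition \ref{ff} and Theorem \ref{criterion}, it suffices to show that
$R\to B$ is pure, and we may assume that $k$ is algebraically closed. The algebra
$R$ is the filtered colimit of the algebras $R_\alpha$ attached to the finitely
generated tensor subcategories of $\sS$, and
$N\otimes_RB=\varinjlim N\otimes_{R_\alpha}B$. We may therefore assume that $\sS$
is finitely generated.

Choose $\omega\colon\sS\to\sV$ as in (\ref{wf}), and put
$\omega'=\omega\circ m_{\sS}\colon\sS\boxtimes\sS\to\sV$. Consider the algebra
$A=A_{\omega'}$ in $\sC=\sT\boxtimes\sT\boxtimes\sV$. By (\ref{torsor}), $A$ is
simple and $\Spec A$ is a torsor under $\Gamma=\uAut(\omega')$. The algebra
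$\cO(\Gamma)$ is generated by the matrix coefficients of a generator of
$\sS\boxtimes\sS$ and of its dual. Hence Lemma \ref{frobenius} applies to
$\Gamma$, and Proposition \ref{pure} applies to $A$.

A point of $\Spec A$ is a pair of isomorphisms, one from each of the two copies
of $\sS$ to $\omega$. Equivalently, it is an isomorphism between the two copies
together with an isomorphism from the second to $\omega$. Thus
$A\simeq R\otimes A_\omega$, with $A_\omega$ placed in the last two factors of
$\sC$. The monomorphism of $A$-modules
\[
A=R\otimes A_\omega\longrightarrow B\otimes A_\omega
\]
is pure by Proposition \ref{pure}. So, for every $R$-module $N$ in
$\sT\boxtimes\sT$, both morphisms in
\[
N\longrightarrow N\otimes A_\omega\longrightarrow(N\otimes_RB)\otimes A_\omega
\]
are monic. Their composite factors through $N\to N\otimes_RB$, which is therefore
monic.
\end{proof}

\section{Consequences}

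We first return to the question of the introduction.

\begin{corollary}\label{milne}
Let $\sS$ be a tensor subcategory of a pretannakian category $\sT$ over a field
$k$. A tensor functor satisfying conditions (a) and (b) of the introduction
exists if and only if $\sS$ is neutral tannakian. In that case:
\begin{enumerate}
\item each $k$-valued fibre functor $\omega$ on $\sS$ defines a normal quotient
$q\colon\sT\to\sT/\omega$, and this is a bijection from the isomorphism classes
of such fibre functors onto the equivalence classes of normal quotients of $\sT$
by $\sS$;
\item every tensor functor $q'$ on $\sT$ that makes the objects of $\sS$ trivial
factors through $\sT/\omega$, where $\omega=\Hom(\one,q'(-))|\sS$;
\item $\pi(\sT/\omega)$ is the kernel of the faithfully flat homomorphism
$q\pi(\sT)\to q\pi(\sS)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $q$ makes the objects of $\sS$ trivial, then $\Hom(\one,q(-))$ is a $k$-valued
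fibre functor on $\sS$. Conversely, a tannakian $\sS$ is well-fibred, and all the
assertions follow from Theorems \ref{main} and \ref{criterion} with $\sU=\Vc_k$.
\end{proof}

A fibre functor on $\sS$ with values in an extension field $K$ extends to a
neutral fibre functor on $\sS_K$. Every object of $\sT_K$ is a quotient of some
$X\otimes K$, and $(X\otimes K)^{\sS_K}=X^{\sS}\otimes K$. Hence the corollary,
applied to $\sT_K$, also produces the normal $K$-quotients sought in Hai 2008,
for every $K$.

\begin{corollary}\label{algebras}
Let $\sS\subset\sT$ be well-fibred, and let $A$ be an algebra in $\sS$ whose
compact modules in $\sS$ form a pretannakian category over the field
$K=\Hom(\one,A)$. Then the compact $A$-modules in $\sT$ also form a pretannakian
category over $K$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{ff}, $\sT_K$ is faithfully flat over
$\sS_K$. Let $\sU$ be the category of compact $A$-modules in $\sS$, and let
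$F\colon\sS_K\to\sU$ be the functor $A\otimes_K-$. To extend a colimit-preserving
$K$-linear symmetric monoidal functor $e$ from $\Ind\sT_K$ to the $A$-modules in
$\sT$ is to give a homomorphism $e(A)\to\one$. This is the same as to extend
$e|\sS_K$ to $\Ind\sU$. Thus the category of $A$-modules in $\sT$ has the
universal property (\ref{universal}) of $\Ind\sQ_F$, and Theorem \ref{criterion}
applies.
\end{proof}

For algebraically closed $k$, the hypothesis on $A$ holds for every simple
algebra in a category $\sS$ that maps to a geometrically reductive and maximally
nilpotent category (Coulembier and Sherman 2026, Theorem A). In characteristic
zero, it follows that a simple algebra in an arbitrary pretannakian category is
absolutely flat and artinian as soon as it is a union of objects of moderate
growth.

\begin{corollary}\label{hopf}
Let $f\colon H\to G$ be a homomorphism of affine group schemes in a pretannakian
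category $\sT$ such that $\cO(G)\to\cO(H)$ is monic. If $\cO(G)$ lies in
$\Ind\sS$ for some well-fibred $\sS\subset\sT$, then $f$ is faithfully flat.
\end{corollary}

\begin{proof}
The representations of $G$ in $\sS$ form a tensor subcategory of the pretannakian
category of representations of $H$ in $\sT$. This subcategory is well-fibred,
because it maps to $\sS$. Let the groups act on $\cO(G)$ and $\cO(H)$ by
translation. By the fundamental theorem on Hopf modules, the $G$-equivariant
$\cO(G)$-modules in $\sS$ form a category equivalent to $\Ind\sS$. Corollary
\ref{algebras} then shows that $\cO(H)$ and $\cO(H)/\cO(G)$ are filtered colimits
of dualizable $H$-equivariant $\cO(G)$-modules. On forgetting the action, we see
that both are flat over $\cO(G)$.
\end{proof}

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}

\item \textsc{Benson, D., Etingof, P., and Ostrik, V.} 2023. New incompressible
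symmetric tensor categories in positive characteristic. \textit{Duke Math. J.}
172:105--200.

\item \textsc{Brugui\`eres, A.} 2000. Cat\'egories pr\'emodulaires,
modularisations et invariants des vari\'et\'es de dimension 3. \textit{Math. Ann.}
316:215--236.

\item \textsc{Coulembier, K.} 2023. Commutative algebras in symmetric tensor
categories. Preprint.

\item \textsc{Coulembier, K.} 2026. On geometrically reductive tensor categories.
arXiv:2605.19167.

\item \textsc{Coulembier, K., Etingof, P., and Ostrik, V.} 2023. On Frobenius
exact symmetric tensor categories. \textit{Ann. of Math. (2)} 197:1235--1279.

\item \textsc{Coulembier, K. and Flake, J.} 2026. The Benson--Etingof--Ostrik
conjecture for finite tensor categories. arXiv:2610.04096.

\item \textsc{Coulembier, K., Flake, J., Newton, J., and Ostrik, V.} 2026. Maximal
nilpotence for higher Verlinde categories. arXiv:2611.14810.

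\item \textsc{Coulembier, K. and Sherman, A.} 2025. Homogeneous spaces in tensor
categories. arXiv:2505.04848.

\item \textsc{Coulembier, K. and Sherman, A.} 2026. Absolutely flat algebras in
tensor categories. arXiv:2608.13137.

\item \textsc{Deligne, P.} 1990. Cat\'egories tannakiennes, pp. 111--195.
\textit{In} The Grothendieck Festschrift, Vol. II. Birkh\"auser, Boston.

\item \textsc{Deligne, P.} 2002. Cat\'egories tensorielles. \textit{Mosc. Math. J.}
2:227--248.

\item \textsc{Hai, P. H.} 2008. A construction of a quotient tensor category.
arXiv:math/0603279.

\item \textsc{Masuoka, A.} 2005. The fundamental correspondences in super affine
groups and super formal groups. \textit{J. Pure Appl. Algebra} 202:284--312.

\item \textsc{Miller, E. and Speyer, D.} 2008. A Kleiman--Bertini theorem for
sheaf tensor products. \textit{J. Algebraic Geom.} 17:335--340.

\item \textsc{Milne, J. S.} 2007. Quotients of Tannakian categories.
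\textit{Theory Appl. Categ.} 18:654--664. arXiv:math/0508479.

\item \textsc{M\"uger, M.} 2000. Galois theory for braided tensor categories and
the modular closure. \textit{Adv. Math.} 150:151--201.

\item \textsc{Negron, C.} 2021. Log-modular quantum groups at even roots of unity
and the quantum Frobenius I. \textit{Comm. Math. Phys.} 382:773--814.

\item \textsc{Olivier, J.-P.} 1970. Descente par morphismes purs.
\textit{C. R. Acad. Sci. Paris S\'er. A} 271:821--823.

\item \textsc{Takeuchi, M.} 1977. Morita theorems for categories of comodules.
\textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 24:629--644.

\end{list}
\end{small}

\end{document}
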